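\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{notate}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gray}{\boxtimes}
\newcommand{\NN}{\mathbb{N}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\nat}{nat}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Id}{Id}
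\setlist[itemize]{leftmargin=*}
\setlist[enumerate]{leftmargin=*}

\title[Uniqueness of the Gray tensor product]{Biclosed monoidal structures on higher categories and the uniqueness of the Gray tensor product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18N65, 18N10, 18M05}

\begin{document}

\begin{abstract}
We show that the $\infty$-category of $(\infty,2)$-categories carries exactly three biclosed monoidal structures: the cartesian product, the Gray tensor product and its reverse. For every $1\le n\le\omega$, we show that the Gray tensor product is, up to duality, the only biclosed monoidal structure on $(\infty,n)$-categories for which the tensor powers of the arrow generate under colimits. In both results the space of structures is discrete. For $n\geq 3$ we construct further non-cartesian structures, continuum many when $n=\omega$.
\end{abstract}

\maketitle
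\tableofcontents

\section*{Introduction}

A biclosed monoidal structure on a category of categories encodes a notion of transformation between functors. In dimension one there is little choice. Foltz, Lair and Kelly~\cite{FLK} showed that the category of ordinary categories has exactly two such structures, corresponding to natural and to unnatural transformations. In dimension two the tensor products of Gray~\cite{Gray} provide new examples, which govern pseudo, lax and oplax transformations.

Gagna, Harpaz and Lanari~\cite{GHL} defined a Gray product of scaled simplicial sets and proved that it is associative and a left Quillen bifunctor. It therefore gives a biclosed monoidal structure on the $\infty$-category $\Cat_2$ of $(\infty,2)$-categories. Other constructions, several of which work for $(\infty,n)$-categories, can be found in~\cite{Verity,ORV,GR,Maehara,CM,Campion,LouCat,KN}. The various bifunctors on $\Cat_2$ are now known to agree. We refer to Abell\'an~\cite{Abellan} and to the overview by Loubaton and Ruit~\cite{LR}, who also show that this bifunctor has no non-trivial endomorphisms.

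The strongest uniqueness results known to us are those of Campion and Maehara~\cite{CM} for $n=2$ and of Campion~\cite{Campion} for all $n$. They say that a biclosed monoidal structure is the Gray one if it agrees monoidally with the strict Gray product on the category of all lax cubes. They do not say which other structures exist, and their hypothesis contains the combinatorics of the strict product. Campion asks in the introduction of~\cite{Campion} for a characterization which requires less of it.

In this paper we strengthen the existence theorem of~\cite{GHL} to a classification with no hypothesis at all. \emph{The space of biclosed monoidal structures on $\Cat_2$ is discrete and has three points: the cartesian product, the Gray product and its reverse} (Theorem~\ref{t:three}). In particular, every monoidal model structure on a model of $(\infty,2)$-categories presents one of these three, and one can tell which by looking at the tensor square of the arrow $[1]$.

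It is natural to expect that in every dimension the only structures are the cartesian product and the conjugates of the Gray product by dualities. We show that this is false for every $n\ge3$ (Corollary~\ref{c:many}). It becomes true once we ask the arrow to be a generator. \emph{For $1\le n\le\omega$, a biclosed monoidal structure on $\Cat_n$ is conjugate to the Gray product if and only if the powers $[1]^{\otimes k}$ generate $\Cat_n$ under colimits} (Theorem~\ref{t:unique}). It is equivalent to ask that tensoring with $[1]$ raise the dimension of each globe $D_k$ with $k<n$ by exactly one. We do not obtain a complete list of the remaining structures for $n\geq 3$.

As in~\cite{FLK} and in the work of Bourke and Gurski~\cite{BG}, we study a monoidal structure through the cocategory objects it produces. Tensoring a suspension with an arrow and collapsing two edges gives a new cylinder functor one dimension lower. Associativity equips all the cylinders so obtained with connections, and the uniqueness of companions in double categories~\cite{GP,LR} then determines them. The recursion we find is the known formula for the Gray cylinder of a suspension~\cite[\S1.2.4]{LouCat}. Loubaton shows there that the strict Gray cylinder is characterized by its values on globes; in our situation these values are not given in advance.

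We collect the results we quote in \S\ref{s:prelim}, and study cylinders in \S\ref{s:cyl}. The two uniqueness theorems are proved in \S\ref{s:unique}. The additional structures in higher dimensions are constructed in \S\ref{s:hybrid}.

\section{Preliminaries}\label{s:prelim}

\subsection{Higher categories}

\begin{notate}
For $0\le n\le\omega$, an \emph{$n$-category} is an $(\infty,n)$-category, and $\Cat_n$ is the $\infty$-category they form. Thus $\Cat_0$ consists of spaces and $\Cat_\omega$ is the limit of the $\Cat_n$ along the core functors. We set $\omega-k=\omega$. For $m\le n$ the full subcategory $\Cat_m\subseteq\Cat_n$ is closed under limits and colimits, and $\dim X$ is the least $m$ with $X\in\Cat_m$. We write $X(x,y)$ for hom-categories. A functor is \emph{cocontinuous} if it preserves small colimits.

We write $D_k$ for the $k$-globe, and put $\ast=D_0$, $[1]=D_1$ and $\partial=\partial D_1$. The globes generate $\Cat_n$ under colimits, and Joyal's category $\Theta_n$ is dense in it. The gaunt $n$-categories, that is, the strict ones whose only invertible cells are identities, span an ordinary category inside $\Cat_n$. For a set $J$ of positive integers, the \emph{duality} $\tau_J$ reverses the cells whose dimension lies in $J$.
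\end{notate}

The suspension $\Sigma\colon\Cat_{m-1}\to(\Cat_m)_{\partial/}$ is fully faithful and cocontinuous. Its image consists of the $m$-categories over $[1]$ with contractible fibres. A wedge $\Sigma A_1\vee\dots\vee\Sigma A_k$ has objects $0,\dots,k$, and its hom-category from $i$ to $j\geq i$ is $\prod_{i<r\le j}A_r$. We use three further standard facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{f:collage} An $m$-category $X$ over $[1]$ is the same as its two fibres $X_0,X_1$ together with an $(X_0,X_1)$-bimodule $M$ with values in $\Cat_{m-1}$. A functor $X\to Y$ is a pair of functors $\varphi_\alpha\colon X_\alpha\to Y$ together with a map of bimodules $M\to Y(\varphi_0-,\varphi_1-)$; see \cite[\S8]{Hinich}. Consequently, taking a fibre preserves colimits. The bimodule of a colimit is obtained by extending scalars and then taking the pointwise colimit.
\item\label{f:exp} For finite $l$, every functor $U\to[1]$ in $\Cat_l$ is exponentiable, that is, base change along it is cocontinuous~\cite{BSP}.
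\item\label{f:dense} For finite $j\geq 1$, the functor $\Delta\times\Theta_{j-1}\to\Cat_j$ which sends $([k],A)$ to the wedge of $k$ copies of $\Sigma A$ is dense; see \cite{BR} or \cite[\S1.1]{LouEff}.
\end{enumerate}

For $N\in\Cat_{m-1}$ we define a cosimplicial $m$-category by
\[
[k]_N=[k]\times_{\prod[1]}\prod\Sigma N,
\]
where the products run over all maps $[k]\to[1]$. It has objects $0,\dots,k$ and hom-categories $N^{j-i}$. On $\Delta\times\Theta_{j-1}$ it is the functor of~\ref{f:dense}.

\begin{lemma}\label{l:wedge}
Let $F\colon\Delta\to\Cat_m$ be such that $F[0]\simeq\ast$, the spine exhibits $F[k]$ as a wedge of $k$ copies of $F[1]$, and $F[1]\simeq\Sigma N$ under $\partial$. Then $F[k]\simeq[k]_N$, naturally in $[k]$ and in $F$.
\end{lemma}
\begin{proof}
A functor into a poset is determined by its effect on objects, so the projections $F[k]\to[k]$ are natural. Together with the maps $F[k]\to F[1]$ they define a natural map $F[k]\to[k]_N$. It is bijective on objects. It is the identity of $N^{j-i}$ on hom-categories, because each surjection $[k]\to[1]$ collapses all summands of the wedge except one.
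\end{proof}

\subsection{The Gray product and companions}

We reserve the symbol $\gray$ for the Gray product. By~\cite{Campion} it is a biclosed monoidal structure on $\Cat_\omega$ which agrees with the strict Gray product on strong Steiner $\omega$-categories, for instance on products of objects of $\Theta_\omega$. It sends $\Cat_i\times\Cat_j$ into $\Cat_{i+j}$. Each $\Cat_n$ is an exponential ideal and so inherits a Gray product. There is a duality $\tau$, depending on conventions, and a natural equivalence
\begin{equation}\label{e:susp}
([1]\gray X)\amalg_{\partial\gray X}\partial\simeq\Sigma(\tau X);
\end{equation}
see \cite[Lemma~2.5.1]{Masuda}.

For $K=[k]$, let $\Sq(K)$ be the bisimplicial set $([a],[b])\mapsto\Hom([a]\times[b],K)$. It receives evident maps from the bisimplicial sets $K_h$ and $K_v$ represented by $([k],[0])$ and $([0],[k])$. The following form of the uniqueness of companions is a special case of \cite[Theorem~A]{LR}. Its two halves are exchanged by transposition.

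\begin{thm}[Loubaton--Ruit]\label{t:comp}
Let $Q$ be a bisimplicial space which is a complete Segal space in each variable separately. Then the restriction maps from $\Map(\Sq(K),Q)$ to $\Map(K_h,Q)$ and to $\Map(K_v,Q)$ are monomorphisms.
\end{thm}

\subsection{Biclosed monoidal structures}

Let $\Mon_n$ be the space of biclosed monoidal structures on $\Cat_n$, that is, of monoidal structures whose product is cocontinuous in each variable. The underlying $\infty$-category is held fixed, so a path in $\Mon_n$ is a monoidal structure on the identity functor. The \emph{conjugate} of $\otimes$ by a duality $\tau$ is the transported structure, with product $\tau(\tau X\otimes\tau Y)$.

The argument for the next lemma follows~\cite{FLK}.

\begin{lemma}\label{l:unit}
The identity functor of $\Cat_n$ has a contractible space of endomorphisms, and the unit of every $\otimes\in\Mon_n$ is terminal.
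\end{lemma}
\begin{proof}
By density we may compute endomorphisms of the identity on $\Theta_n$, so they form a set. By induction on $k$, such an endomorphism fixes $\partial D_k$ and is therefore the identity on $D_k$. By naturality it fixes all cells.

An endomorphism $f$ of the unit $I$ is the component at $I$ of the endomorphism $f\otimes-$ of the identity, so $f\simeq\id$. The unit is non-empty, since otherwise every object would be empty. Hence $I$ is a retract of $\ast$.
\end{proof}

In particular there is a natural map $X\otimes Y\to X\times Y$.

\begin{lemma}\label{l:rigid}
Let $\otimes\in\Mon_n$, and suppose that for every $k\ge0$ the $k$-fold product $\Cat_n^k\to\Cat_n$ has a contractible space of automorphisms. Then the structures whose binary product is equivalent to that of $\otimes$ form a contractible component of $\Mon_n$.
\end{lemma}
\begin{proof}
A monoidal structure is a map from the terminal non-symmetric $\infty$-operad to the endomorphism operad of $\Cat_n$. The components of the $k$-fold products form a suboperad, which is terminal by hypothesis. A structure factors through this suboperad exactly when its unit and its binary product are equivalent to those of $\otimes$. The condition on the unit is automatic by Lemma~\ref{l:unit}.
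\end{proof}

\section{Cylinders and connections}\label{s:cyl}

\subsection{Cocontinuous functors}

We begin with four lemmas. We will often use that $[1]\to\ast$ is an epimorphism in $\Cat_1$, and that cocontinuous functors preserve epimorphisms.

\begin{lemma}\label{l:objects}
If $F\colon\Cat_1\to\Cat_m$ is cocontinuous, then every object of $F[1]$ comes from $F\{0\}$ or from $F\{1\}$.
\end{lemma}
\begin{proof}
Let $\delta\colon[1]\to[2]$ be the long edge and let $x\in F[1]$. Since $F[2]$ is a pushout of two copies of $F[1]$, the object $F(\delta)(x)$ comes from one of the short edges. Apply the retraction of $\delta$ which collapses that edge.
\end{proof}

\begin{lemma}\label{l:fibres}
Let $1\le l\le m$, and let $G\colon\Cat_l\to\Cat_m$ be a cocontinuous functor with a natural transformation to the inclusion. For every $X\to[1]$ and $\alpha\in\{0,1\}$, the map $G(X_\alpha)\to G(X)_\alpha$ is an equivalence.
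\end{lemma}
\begin{proof}
We treat $\alpha=0$; the other case is symmetric. Both sides are cocontinuous in $X\in(\Cat_l)_{/[1]}$, and the claim is clear if $X\to[1]$ is constant. So we may take $X=\Sigma A$ with its canonical map to $[1]$. Let $P\subseteq G(X)$ be the fibre over $0$. The map $G\{0\}\to P$ has a retraction induced by $X\to\ast$, and we need to show that it has a section.

View $X\vee X$ over $[1]$, with only the first object lying over $0$. Let $\iota\colon X\to X\vee X$ be the first summand, let $\delta\colon X\to X\vee X$ be induced by the diagonal of $A$, and let $\sigma\colon X\vee X\to X$ collapse the first summand. Both $\iota$ and $\delta$ are maps over $[1]$, and $G(\iota)$ is an equivalence on fibres over $0$. Hence $G(\delta)|_P$ factors through $G(\iota)$. Now $\sigma\delta\simeq\id$ while $\sigma\iota$ is constant at $0$. So the monomorphism $P\to G(X)$ factors through $G\{0\}$, which gives the section.
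\end{proof}

\begin{lemma}\label{l:spaces}
If $F\colon\Cat_1\to\Cat_0$ is cocontinuous and $F(\ast)\simeq\ast$, then $F[1]\simeq\ast$.
\end{lemma}
\begin{proof}
Put $N=F[1]$. As $N\to\ast$ is an epimorphism, the unreduced suspension of $N$ is contractible, so $N$ is acyclic. The space $N\amalg_\partial\ast\simeq N\vee S^1$ is a co-H-space, with comultiplication induced by the long edge of $[2]$.

It is classical that its fundamental group $\Gamma$ is then free. Indeed, the comultiplication embeds $\Gamma$ in the equalizer of the two projections $\Gamma\ast\Gamma\to\Gamma$. This subgroup meets all conjugates of the two factors trivially, so it is free by Kurosh's theorem. Thus $\pi_1N\subseteq\Gamma$ is both free and perfect, hence trivial, and $N$ is contractible.
\end{proof}

\begin{lemma}\label{l:acyclic}
Let $W$ be a $1$-category over $[1]$ whose two fibres are identified with $H$. Let $W\to H$ be an epimorphism in $\Cat_1$ which is the identity on both fibres. Then $\pi_0W((0,x),(1,y))\to\pi_0H(x,y)$ is bijective for all $x,y\in H$.
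\end{lemma}
\begin{proof}
Let $M$ be the bimodule of $W$. For functors $\varphi,\psi\colon H\to\Sp$ to spectra, let $\nat_M(\varphi,\psi)$ be the spectrum of bimodule maps from $M$ to the mapping spectra from $\varphi(-)$ to $\psi(-)$. The map $M\to H(-,-)$ induces
\[
\kappa_{\varphi,\psi}\colon\nat(\varphi,\psi)\longrightarrow\nat_M(\varphi,\psi),
\]
where the source is the spectrum of natural transformations.

The map $\Map(H,\Sp)\to\Map(W,\Sp)$ is a monomorphism over $\Map(H,\Sp)^2$. By~\ref{f:collage}, its fibre over $(\chi,\chi)$ is the restriction of $\Omega^\infty\kappa_{\chi,\chi}$ to the automorphisms of $\chi$. Hence $\kappa_{\chi,\chi}$ is an isomorphism on $\pi_k$ for $k\ge1$. The same holds for $\kappa_{\varphi,\psi}$, which is a retract of this map for $\chi=\varphi\oplus\psi$. Shifting $\psi$, we find that $\kappa_{\varphi,\psi}$ is an equivalence.

Now take $\varphi=\Sigma^\infty_+H(x,-)$ and $\psi=E^{H(-,y)}$ for a spectrum $E$. By the Yoneda lemma, $\kappa_{\varphi,\psi}$ is the map $E^{H(x,y)}\to E^{M(x,y)}$. The case of integral cohomology gives the result.
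\end{proof}

\subsection{The derived cylinder}

\begin{define}
A \emph{cylinder} on $\Cat_m$ is a functor $\Cat_m\times\Cat_1\to\Cat_m$, written $(X,K)\mapsto X\cdot K$, which is cocontinuous in each variable, together with a natural equivalence $X\cdot\ast\simeq X$. It comes with a \emph{projection} $X\cdot K\to X$ and two \emph{ends} $i_0,i_1\colon X\to X\cdot[1]$. Its \emph{interval} is $H=\ast\cdot[1]$, with endpoints $u=i_0(\ast)$ and $v=i_1(\ast)$. For $m\geq1$, the cylinder is \emph{standard} if $\ast\cdot K\simeq K$ naturally in $K$.

A \emph{connection} on a cylinder is a natural map
\[
\mu\colon(X\cdot K)\cdot K'\longrightarrow X\cdot(K\times K')
\]
which is an equivalence whenever $K=\ast$ or $K'=\ast$.
\end{define}

\begin{example}\label{ex:tensor}
For $n\geq1$, every $\otimes\in\Mon_n$ restricts to a standard cylinder on $\Cat_n$. The associator and the map $K\otimes K'\to K\times K'$ provide a connection.
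\end{example}

Consider a cylinder on $\Cat_m$ with $m\ge1$. For $X$ under $\partial$, put
\[
X\odot K=(X\cdot K)\amalg_{\partial\cdot K}\partial .
\]
As a functor with values in $(\Cat_m)_{\partial/}$, this is cocontinuous in each variable. By Lemma~\ref{l:fibres}, the fibres of $\Sigma A\cdot K\to\Sigma A\to[1]$ are $\{0\}\cdot K$ and $\{1\}\cdot K$. So $\Sigma A\odot K$ has contractible fibres over $[1]$, and is again a suspension.

\begin{define}
The \emph{derived cylinder} is the cylinder $\cdot'$ on $\Cat_{m-1}$ defined by $\Sigma(A\cdot'K)=\Sigma A\odot K$. We write $L=-\cdot[1]$ and $L'=-\cdot'[1]$.
\end{define}

A connection on $\cdot$ induces one on $\cdot'$. Indeed, we have
\[
(X\odot K)\odot K'\simeq\bigl((X\cdot K)\cdot K'\bigr)\amalg_{(\partial\cdot K)\cdot K'}\partial ,
\]
and $\mu$ maps this pushout naturally to the one defining $X\odot(K\times K')$.

\begin{lemma}\label{l:square}
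For a standard cylinder, the map $L(\Sigma A)\to[1]\times[1]$ has contractible fibres. The hom-categories over the edges $[1]\times\{\alpha\}$ are $A$, and those over the edges $\{\alpha\}\times[1]$ are $\ast$. The \emph{corner hom}, from $(0,0)$ to $(1,1)$, is naturally equivalent to $L'(A)$. Under this equivalence, composition through $(1,0)$ and through $(0,1)$ is given by $i_0$ and $i_1$ respectively.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{l:fibres} to $L$ and to $\Sigma A\cdot-$. The fibres over the first coordinate are copies of $[1]$, and those over the second are copies of $\Sigma A$.

Over the first coordinate, $L(\Sigma A)$ thus corresponds to a bimodule $M\colon[1]^\op\times[1]\to\Cat_{m-1}$. By~\ref{f:collage}, collapsing the two fibres replaces $M$ by its colimit. This colimit is the value $M(0,1)$ at the terminal object. The ends of $L'$ are the maps from $M(0,0)$ and $M(1,1)$ to the colimit, which gives the last claim.
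\end{proof}

\begin{cor}\label{c:low}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $m=0$, or if $m=1$ and $H\simeq\ast$, then the projection $L\to\Id$ is an equivalence.
\item If a cylinder is standard and $L'\to\Id$ is an equivalence, then $X\cdot K\to X\times K$ is an equivalence for all $X$ and $K$. In particular this holds for every standard cylinder on $\Cat_1$.
\end{enumerate}
\end{cor}
\begin{proof}
For $m=0$ we have $L(X)\simeq X\times H$, and $H\simeq\ast$ by Lemma~\ref{l:spaces}. If $m=1$ and $H\simeq\ast$, the fibres of $L[1]\to[1]$ are already contractible. Then $L[1]\simeq\Sigma L'(\ast)\simeq[1]$, and (a) follows by cocontinuity. For (b) it suffices to take $K=[1]$ and $X$ a point or a suspension, where Lemma~\ref{l:square} applies.
\end{proof}

We call a cylinder on $\Cat_m$ \emph{totally standard} if its $j$-th derived cylinder is standard for all $0\le j<m$.

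\begin{prop}\label{p:recursion}
Let $1\le m\le\omega$. Any two totally standard cylinders on $\Cat_m$ have equivalent functors $L$.
\end{prop}
\begin{proof}
We show that $L$ takes gaunt, finite-dimensional values on $\Theta_m$, and we describe this restriction and its two ends independently of the cylinder. This suffices, since $\Theta_m$ is dense and gaunt categories form an ordinary category. We argue by induction on the dimension of $\theta\in\Theta_m$, for all $m$ at once. We have $L(\ast)=[1]$, and the case $m=1$ is Corollary~\ref{c:low}. So let $m\ge2$ and $\theta=\Sigma A_1\vee\dots\vee\Sigma A_k$, and let $\pi_r\colon\theta\to\Sigma A_r$ collapse all summands but one.

By Lemma~\ref{l:fibres}, both fibres of $L(\theta)\to[1]$ are $\theta$. Let $M$ be the corresponding bimodule. It is empty at $(i,j)$ if $i>j$. For $i\le j$ we claim that the functors $L(\pi_r)$ identify $M(i,j)$ with the full subcategory of
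\[
U=\prod_{i<r\le j}L'(A_r)
\]
on the objects whose image in $[1]^{j-i}$ is a non-decreasing sequence.

Indeed, $L(\theta)$ is obtained by gluing the $L(\Sigma A_r)$ along copies of $L(\ast)$. Extending scalars to $\theta$ and using Lemma~\ref{l:square}, we find that for $i<j$ the category $M(i,j)$ is obtained by gluing the categories
\[
\theta(i,r-1)\times L'(A_r)\times\theta(r,j),\qquad i<r\le j,
\]
each to the next, along copies of $\theta(i,j)$. For $i=j$ it is a point. The $r$-th piece maps to $U$ by $i_0$ on the factors before $r$, and by $i_1$ on those after $r$. The derived cylinder is standard, so $i_0$ and $i_1$ are the fibres of $L'(A_s)\to[1]$. Hence the pieces are the pullbacks of $U\to[1]^{j-i}$ to the successive edges of the chain of non-decreasing sequences. This chain is a full subposet and is the colimit of its spine. The map $U\to[1]^{j-i}$ is a product of exponentiable maps by~\ref{f:exp}, so it is exponentiable. The claim follows.

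In particular $L(\theta)$ is gaunt and finite-dimensional. Applying the functors $L(\pi_r)$ shows that composition in $L(\theta)$ is given by concatenation, with the two copies of $\theta$ acting through $i_0$ and $i_1$.

Finally, a map $f\colon\theta\to\theta'$ consists of a map $\varphi\colon[k]\to[k']$ and of maps $f_{rs}\colon A_r\to A'_s$ for $\varphi(r-1)<s\le\varphi(r)$. These satisfy $\pi'_sf=\Sigma(f_{rs})\pi_r$, so $L(f)$ acts on $M(i,j)$ through the functors $L'(f_{rs})$. We have now expressed $L$ and its ends in terms of $L'$ and its ends on objects of smaller dimension.
\end{proof}

\subsection{Cylinders with a connection}

By Lemma~\ref{l:objects}, every object of the interval $H$ is equivalent to $u$ or to $v$. We call a cylinder \emph{directed} if $H(v,u)$ or $H(u,v)$ is empty.

\begin{prop}\label{p:interval}
Consider a cylinder with a connection on $\Cat_m$, where $m\ge1$.
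\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $H(v,u)$ is empty, then the cylinder is standard. If $H(u,v)$ is empty, then $\ast\cdot K\simeq K^\op$ naturally in $K$.
\item If the cylinder is not directed and $H$ is a $1$-category, then $H\simeq\ast$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $F(K)=\ast\cdot K$.

(1) The second assertion follows from the first, applied to the cylinder $X\cdot K^\op$. So suppose that $H(v,u)$ is empty. There is then a functor $r\colon H\to[1]$ with $r(u)=0$ and $r(v)=1$. By gluing we obtain functors $F[k]\to[k]$. They are natural, since they are determined on objects, and they extend to a transformation from $F$ to the inclusion. It suffices to show that $r$ is an equivalence.

By Lemma~\ref{l:fibres} we have $H\simeq\Sigma N$ for some $N$. Since $H\to\ast$ is an epimorphism and $\partial\to\ast$ is not, $N$ is non-empty. By Lemma~\ref{l:wedge}, an object of $N$ determines a cosimplicial map $[k]\to F[k]$.

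The bisimplicial space $Q_{a,b}=\Map([a]\cdot[b],H)$ is a complete Segal space in each variable. Define $\Phi\colon\Sq([1])\to Q$ by sending $\varphi\colon[a]\times[b]\to[1]$ to
\[
[a]\cdot[b]\longrightarrow F[a]\cdot[b]\overset{\mu}{\longrightarrow}F([a]\times[b])\overset{F(\varphi)}{\longrightarrow}H.
\]
The restriction of $\Phi$ to $[1]_h$ is a functor $f\colon[1]\to H$ which preserves the endpoints, so that $rf\simeq\id$. Its restriction to $[1]_v$ is a functor $g\colon H\to H$. This is a component of $\mu$ with $K=\ast$, and hence an equivalence.

Composition with $fr\colon H\to H$ gives a second map $\Sq([1])\to Q$, whose restriction to $[1]_h$ is $frf\simeq f$. By Theorem~\ref{t:comp} the two maps are homotopic. Hence $frg\simeq g$, so $fr\simeq\id$ and $r$ is an equivalence.

(2) For $A\in\Cat_1$, let $G(A)$ be the reflection of $A\cdot[1]$ into $\Cat_1$. Then $G$ is cocontinuous and $G(\ast)=H$. By Lemma~\ref{l:fibres}, the epimorphism $G[1]\to H$ satisfies the hypotheses of Lemma~\ref{l:acyclic}.

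For an arrow $f\colon a\to a'$ of $A$, write $f\cdot u$ and $f\cdot v$ for its images in $G(A)$ under the two ends. For an arrow $g\colon x\to y$ of $H$ with $x,y\in\{u,v\}$, write $a\cdot g$ for its image under $G(a)\colon H\to G(A)$. Then
\begin{equation}\label{e:commute}
(a'\cdot g)\circ(f\cdot x)\simeq(f\cdot y)\circ(a\cdot g).
\end{equation}
Indeed, it is enough to check this for $A=[1]$. There both sides project to $g$, and Lemma~\ref{l:acyclic} applies.

Now take $A=H$ and consider
\[
c\colon H\cdot[1]\overset{\mu}{\longrightarrow}F([1]\times[1])\xrightarrow{F(\max)}H,
\]
which factors through $G(H)$. By naturality of $\mu$, the functor $c$ is constant at $v$ on $H\cdot\{1\}$ and on $\{v\}\cdot[1]$. On $H\cdot\{0\}$ and on $\{u\}\cdot[1]$ it restricts to equivalences $e_1,e_2\colon H\to H$ which fix $u$ and $v$.

Let $s\colon u\to v$ and $t\colon v\to u$ be any two arrows. Applying $c$ to~\eqref{e:commute} with $f=t$ and $g=s$ gives $e_2(s)\circ e_1(t)\simeq\id_v$. As $e_1$ and $e_2$ are equivalences, we get $st\simeq\id_v$ for all $s$ and $t$. Using $\min$ in place of $\max$ gives $ts\simeq\id_u$ for all $s$ and $t$. Such arrows exist by hypothesis, so the homotopy category of $H$ is a contractible groupoid. Thus $H$ is a space and $F$ takes values in $\Cat_0$. We conclude by Lemma~\ref{l:spaces}.
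\end{proof}

A directed cylinder with a connection therefore has a \emph{sign}: it is $+$ if $\ast\cdot K\simeq K$, and $-$ if $\ast\cdot K\simeq K^\op$.

\section{Uniqueness of the Gray product}\label{s:unique}

\subsection{Natural transformations of Gray products}

The following result lets us pass from cylinders to monoidal structures. It is close in spirit to Loubaton's effectivity theorems~\cite{LouEff}, although our proof needs only Theorem~\ref{t:comp}.

\begin{prop}\label{p:ff}
For $1\le n\le\omega$, the functor $\rho\colon\Cat_n\to\Fun(\Cat_n,\Cat_n)$ given by $\rho(A)=-\gray A$ is fully faithful.
\end{prop}
\begin{proof}
Fix $A$ and $B$. For finite $j\le n$, let $N_j$ be the space of natural transformations between the restrictions of $\rho(A)$ and $\rho(B)$ to $\Cat_j$. We have $N_0\simeq\Map(A,B)$, and $\rho$ gives a section of $N_j\to N_0$. When $n=\omega$, the space of all natural transformations is the limit of the $N_j$. By induction, it is thus enough to show that $N_j\to N_{j-1}$ has a left inverse for $j\geq1$.

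Let $P$ be the space of maps $K\gray X\gray A\to K\gray X\gray B$ which are natural in $(K,X)\in\Delta\times\Theta_{j-1}$. Define $\alpha,\beta\colon N_j\to P$ by
\[
\alpha(\eta)=\eta_{K\gray X},\qquad\beta(\eta)=K\gray\eta_X.
\]
The map $\beta$ factors through $N_{j-1}$. We will show that $\alpha$ has a left inverse and that $\alpha\simeq\beta$.

Let $K_0$ be the set of vertices of $K$, and put $W(K,X)=(K\gray X)\amalg_{K_0\gray X}K_0$. By~\eqref{e:susp} and Lemma~\ref{l:wedge}, we have $W(K,X)\simeq K_{\tau X}$ naturally. So $W$ is dense in $\Cat_j$ by~\ref{f:dense}, and restriction along $W$ identifies $N_j$ with the space of natural maps $W\gray A\to W\gray B$. This restriction factors through $\alpha$. Indeed, an element $\xi\in P$ extends by colimits to all simplicial sets $K$, and we may form the pushout of $\xi_{K,X}\leftarrow\xi_{K_0,X}\to\xi_{K_0,\ast}$. For $\xi=\alpha(\eta)$ the result is $\eta_{W(K,X)}$. Hence $\alpha$ has a left inverse.

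Next, let $\Gr$ be the cocontinuous extension of $([a],[b])\mapsto[a]\gray[b]$ to bisimplicial spaces. By Theorem~\ref{t:comp}, the maps
\begin{equation}\label{e:zigzag}
K\simeq\Gr(K_h)\longrightarrow\Gr(\Sq(K))\longleftarrow\Gr(K_v)\simeq K
\end{equation}
are epimorphisms. They have a common natural retraction, induced by the maps $[a]\gray[b]\to[a]\times[b]$. So they are equivalences, and the composite equivalence is the identity of $K$.

For $\eta\in N_j$, the maps $[a]\gray\eta_{[b]\gray X}$ are natural in $[a]$, $[b]$ and $X$. They extend by colimits to maps
\[
\Gr(S)\gray X\gray A\longrightarrow\Gr(S)\gray X\gray B,
\]
natural in the bisimplicial space $S$, in $X$ and in $\eta$. For $S=K_h$ we obtain $\beta(\eta)$, and for $S=K_v$ we obtain $\alpha(\eta)$. Naturality with respect to~\eqref{e:zigzag} gives $\alpha\simeq\beta$.
\end{proof}

\begin{cor}\label{c:rigid}
The Gray product, its conjugates and the cartesian product all satisfy the hypothesis of Lemma~\ref{l:rigid}.
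\end{cor}
\begin{proof}
By Proposition~\ref{p:ff}, the $k$-fold Gray product has the same space of endomorphisms as the $(k-1)$-fold one. For $k=0$ this space is contractible.

For the cartesian product, it suffices to compute the maps from $X_1\times\dots\times X_k$ to each $X_i$. The $i$-th projection $\Cat_n^k\to\Cat_n$ is left adjoint to the functor which inserts $\ast$ in the other variables. These maps are therefore the endomorphisms of the identity, and Lemma~\ref{l:unit} applies.
\end{proof}

\subsection{Monoidal structures generated by the arrow}

Our result in arbitrary dimension is the following.

\begin{thm}\label{t:unique}
Let $1\le n\le\omega$ and let $\otimes$ be a biclosed monoidal structure on $\Cat_n$. The following conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The structure $\otimes$ is conjugate to the Gray product by a duality.
\item The objects $[1]^{\otimes k}$, for $k\ge0$, generate $\Cat_n$ under colimits.
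\item We have $\dim(D_k\otimes[1])=k+1$ for every $k<n$.
\end{enumerate}
The subspace of $\Mon_n$ formed by these structures is discrete. The dualities which do not reverse $1$-cells act simply transitively on it. For finite $n$ it thus has $2^{n-1}$ points.
\end{thm}

The proof is given after two preparatory results. Let $\cdot_j$ be the $j$-th derived cylinder of Example~\ref{ex:tensor}, and let $H_j$ be its interval. It is a cylinder with a connection on $\Cat_{n-j}$. We call $\otimes$ \emph{directed} if $\cdot_j$ is directed for all $1\le j<n$. In that case $\otimes$ has a sequence of signs $(s_j)_{1\le j<n}$.

\begin{lemma}\label{l:signs}
Let $J$ be a set of integers $\geq2$. Conjugation by $\tau_J$ does not affect whether $\cdot_j$ is directed, and it changes the sign $s_j$ exactly when $j+1\in J$.
\end{lemma}
\begin{proof}
The duality $\tau_J$ fixes $\Cat_1$, so it replaces $X\cdot K$ by $\tau_J(\tau_JX\cdot K)$. For any set $I$ we have $\tau_I\Sigma\simeq\Sigma\tau_{I-1}$, where $I-1=\{d\geq1\mid d+1\in I\}$. This equivalence may exchange the two base points, but $\odot$ is symmetric in them. By induction, $H_j$ is replaced by $\tau_{J-j}H_j$, with the same endpoints $u$ and $v$.
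\end{proof}

\begin{prop}\label{p:directed}
Each of the conditions \textup{(ii)} and \textup{(iii)} implies that $\otimes$ is directed.
\end{prop}
\begin{proof}
Suppose that $\otimes$ is not directed, and let $1\le j<n$ be minimal such that $\cdot_j$ is not directed. Both conditions are invariant under conjugation. By Proposition~\ref{p:interval} and Lemma~\ref{l:signs}, we may therefore assume that $\cdot_0,\dots,\cdot_{j-1}$ are standard.

For a standard cylinder, Lemma~\ref{l:square} gives $\dim L(\Sigma A)=1+\dim L'(A)$, since $A$ is a retract of $L'(A)$. Hence $\dim(D_j\otimes[1])=j+\dim H_j$. By Proposition~\ref{p:interval}(2) we have $\dim H_j\ne1$, so (iii) fails.

Call a functor to $D_{j+1}$ \emph{inessential} if it factors through the subobject $\partial D_{j+1}$. A functor out of a colimit is inessential if its restriction to each term is. We claim the following, for any $j\geq0$ and any cylinder such that $\cdot_0,\dots,\cdot_{j-1}$ are standard and $\cdot_j$ is not directed:
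\begin{quote}
a functor $f\colon L(X)\to D_{j+1}$ is inessential as soon as its restrictions to the two ends are.
\end{quote}
It suffices to treat the case where $X$ is a globe. We use induction on $j$.

If $j=0$, then $f$ is constant on each end. The two constants agree, because $H$ has arrows in both directions between $u$ and $v$. By Lemma~\ref{l:objects}, $f$ is constant.

Let $j\ge1$. For $X=\ast$ we have $L(X)=[1]$ and there is nothing to prove. For $X=\Sigma A$ we inspect the hom-categories listed in Lemma~\ref{l:square}. Only the corner hom needs attention, and only when it is mapped to $D_{j+1}(0,1)=D_j$. We then have a functor $L'(A)\to D_j$. Its ends are whiskerings of the ends of $f$, so they are inessential. The induction hypothesis applies, and the claim follows.

Now consider the class of $n$-categories all of whose functors to $D_{j+1}$ are inessential. It contains $\ast$ and is closed under colimits. By the claim it is closed under $-\otimes[1]$. It does not contain $D_{j+1}$, so (ii) fails.
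\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:unique}]
The Gray product satisfies (iii), since $D_k\gray[1]$ is the strict Gray product for $k<n$. It satisfies (ii), since by~\eqref{e:susp} every globe is built from the powers of $[1]$ by colimits. Thus (i) implies (ii) and (iii), and each of these implies that $\otimes$ is directed.

By Lemma~\ref{l:signs}, the dualities $\tau_J$ with $1\notin J$ act simply transitively on sequences of signs. Every sequence is therefore realized by a conjugate of the Gray product. It remains to show that the directed structures with given signs form a contractible space. After conjugating, we may assume that all signs are $+$. For the rest of the proof, let $\gray$ be the conjugate of the Gray product with these signs. Proposition~\ref{p:ff} holds for it by transport of structure.

Let $\otimes$ be directed with all signs $+$, and put $\rho'(A)=-\otimes A$. The cylinders of $\otimes$ and $\gray$ are totally standard, so Proposition~\ref{p:recursion} gives $\rho'[1]\simeq\rho[1]$. Taking $k$-fold composites, we get
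\[
\rho'([1]^{\otimes k})\simeq\rho([1]^{\gray k}).
\]
Evaluation at $\ast$ gives $[1]^{\otimes k}\simeq[1]^{\gray k}$, so these objects generate $\Cat_n$ under colimits.

Both $\rho$ and $\rho'$ are cocontinuous, and $\rho$ is fully faithful. Hence $\rho'$ takes values in the essential image of $\rho$, and $\rho'\simeq\rho\circ\varphi$ for an endofunctor $\varphi$ of $\Cat_n$. Evaluation at $\ast$ shows that $\varphi\simeq\Id$. Thus $\otimes$ and $\gray$ are equivalent as bifunctors, and we conclude by Lemma~\ref{l:rigid} and Corollary~\ref{c:rigid}.
\end{proof}

\subsection{The classification in dimension two}

We can now prove our main theorem.

\begin{thm}\label{t:three}
The space of biclosed monoidal structures on $\Cat_2$ is discrete and has exactly three points: the cartesian product, the Gray product $X\gray Y$ and its reverse $Y\gray X$. The space of biclosed monoidal structures on $\Cat_1$ is contractible.
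\end{thm}
\begin{proof}
On $\Cat_1$ every structure is directed, so the last assertion follows from Theorem~\ref{t:unique}.

Let $\otimes\in\Mon_2$. The directed structures form two contractible components. They are those of the Gray product and of its reverse, since the $2$-cells of the two squares point in opposite directions. Suppose that $\otimes$ is not directed. By Lemma~\ref{l:rigid} and Corollary~\ref{c:rigid}, it suffices to show that $X\otimes Y\to X\times Y$ is always an equivalence.

The interval $H_1$ is a $1$-category, so $H_1\simeq\ast$ by Proposition~\ref{p:interval}(2). Applying Corollary~\ref{c:low}(a) to $\cdot_1$ and then Corollary~\ref{c:low}(b) to $\cdot_0$, we get $X\otimes K\simeq X\times K$ for all $K\in\Cat_1$. In particular $[1]\otimes[1]$ is a $1$-category, so the reverse of $\otimes$ is not directed either. Hence also $K\otimes X\simeq K\times X$.

It remains to treat $X=\Sigma A$ and $Y=\Sigma B$ with $A,B\in\Cat_1$. By Lemma~\ref{l:fibres}, the map $\Sigma A\otimes\Sigma B\to\Sigma A\times\Sigma B$ is an equivalence on the fibres of both projections to $[1]$. So we only need to consider the induced map of corner homs,
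\[
C(A,B)\longrightarrow A\times B .
\]
For fixed $B$, the functor $A\mapsto\Sigma A\otimes\Sigma B$ is cocontinuous as a functor to $2$-categories under $\partial\otimes\Sigma B$. By~\ref{f:collage}, it is then cocontinuous as a functor to bimodules over $\Sigma B$. Hence $C$ is cocontinuous in $A$, and symmetrically in $B$. By the previous paragraph $C(A,\ast)\simeq A$ and $C(\ast,B)\simeq B$. Thus $C$ is a standard cylinder on $\Cat_1$, and Corollary~\ref{c:low}(b) shows that $C(A,B)\to A\times B$ is an equivalence.
\end{proof}

\begin{cor}
Consider a monoidal model structure on a model category which presents $\Cat_2$, such as scaled simplicial sets with the bicategorical model structure. If the derived square $[1]\otimes[1]$ is a $1$-category, then the induced monoidal structure on $\Cat_2$ is cartesian. Otherwise it is the Gray product or its reverse, according to the direction of the $2$-cell of this square. In each case the identification is unique up to a contractible space of choices.
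\end{cor}
\begin{proof}
The underlying $\infty$-category of a monoidal model category is monoidal \cite[\S4.1.7]{HA}. Its product is derived from a left Quillen bifunctor, so it is cocontinuous in each variable. Now apply Theorem~\ref{t:three}.
\end{proof}

For example, the square of the product of~\cite{GHL} is the oplax commutative square. The monoidal structures of~\cite{GHL} and~\cite{CM} therefore agree, up to the convention for the direction of the $2$-cell, together with all their coherence data. Since a braiding identifies a product with its reverse, we also see that the only braided biclosed structure on $\Cat_2$ has the cartesian one as its underlying monoidal structure.

\section{Partially lax tensor products}\label{s:hybrid}

The goal of this section is to show that Theorem~\ref{t:three} has no direct analogue for $n\geq3$. We obtain new structures by inverting some of the cells of the Gray product. This resembles the Gray product of marked $\omega$-categories~\cite[\S1]{LouEff}, except that we select the cells by their dimensions.

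\begin{thm}\label{t:hybrid}
Let $\nu\colon\NN\to\NN$ satisfy $\nu(i+j)\ge\nu(i)+\nu(j)$ for all $i,j$, and let $1\le n\le\omega$. There is a biclosed monoidal structure $\otimes_\nu$ on $\Cat_n$ such that, for $1\le k<n$,
\[
\dim(D_k\otimes_\nu[1])=
\begin{cases}
k+1&\text{if }\nu(k+1)=\nu(k)+\nu(1),\\
k&\text{otherwise.}
\end{cases}
\]
\end{thm}

\begin{cor}\label{c:many}
For $3\le n\le\omega$, there is a biclosed monoidal structure on $\Cat_n$ which is neither cartesian nor conjugate to the Gray product. On $\Cat_\omega$ there are continuum many pairwise non-conjugate structures.
\end{cor}
\begin{proof}
For $\nu(i)=\max(i-2,0)$, both $D_1\otimes_\nu[1]$ and $D_2\otimes_\nu[1]$ have dimension $2$. This proves the first claim. For $\nu(i)=\lfloor ti\rfloor$ with $0\le t<1$, the set of $k$ such that $\dim(D_k\otimes_\nu[1])=k$ has density $t$. This set is invariant under conjugation.
\end{proof}

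We work in $\Cat_\omega$ and use the following facts about strong Steiner $\omega$-categories. They are presented by based chain complexes, and their Gray product is the tensor product of complexes. Every $d$-cell is a composite of atoms of dimension $<d$ and of the $d$-dimensional atoms which occur in its top chain~\cite{Steiner}. They are built by attaching their atoms one at a time, and these pushouts are also pushouts in $\Cat_\omega$~\cite{CampionPaste}.

For an $i$-cell $x$ of $X$ and a $j$-cell $y$ of $Y$, let $x\gray y$ be the image in $X\gray Y$ of the top atom of $D_i\gray D_j$. This operation on cells is associative. It yields an identity cell if $x$ or $y$ is an identity. Let $[Z,-]$ be the right adjoint of $-\gray Z$. A $p$-cell $w$ of $[Z,V]$ and a $k$-cell $z$ of $Z$ then determine a $(p+k)$-cell $w\gray z$ of $V$.

\begin{lemma}\label{l:pointwise}
For $p\ge1$, a $p$-cell $w$ of $[Z,V]$ is invertible if and only if $w\gray z$ is invertible for every cell $z$ of $Z$.
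\end{lemma}
\begin{proof}
Invertible cells are equivalent to identities, which gives one direction. For the converse, invertibility in a limit is detected termwise, so we may take $Z=D_k$. By induction on $k$, the restriction of $w$ to $\partial D_k$ is invertible. Hence $w$ factors through
\[
P=(D_p\gray D_k)\amalg_{D_p\gray\partial D_k}(D_{p-1}\gray\partial D_k).
\]
This object is obtained by attaching a $(p+k)$-cell to
\[
P'=(\partial D_p\gray D_k)\amalg_{\partial D_p\gray\partial D_k}(D_{p-1}\gray\partial D_k).
\]
Here $P'$ consists of two copies of $D_{p-1}\gray D_k$ glued along their boundary, and it is a strong Steiner $\omega$-category. The attaching map can thus be read off on chains: its source and target are the two top atoms of $P'$. Inverting the attached cell therefore turns $P$ into $D_{p-1}\gray D_k$. That cell is sent to $w\gray z$, with $z$ the top cell of $D_k$. So $w$ factors through $D_{p-1}$.
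\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hybrid}]
Call a pair $(i,j)$ \emph{bad} if $\nu(i+j)>\nu(i)+\nu(j)$. Since $\nu(0)=0$, this forces $i,j\ge1$. Call a functor $X\gray Y\to V$ \emph{admissible} if it inverts $x\gray y$ whenever $(\dim x,\dim y)$ is bad. Let $X\gray Y\to X\otimes_\nu Y$ be the universal admissible functor. It is an epimorphism, and it is an equivalence if $X$ or $Y$ is $\ast$. Every argument below has a mirror image, obtained by exchanging left and right.

\emph{Closedness.} Let $[Y,V]_\nu\subseteq[Y,V]$ be the subpresheaf on $\Theta_\omega$ formed by the admissible functors $\theta\gray Y\to V$. For an $i$-cell $x$ of $\theta$ and a $j$-cell $y$ of $Y$, the cell $x\gray y$ is a composite of cells of smaller dimension and of cells $b\gray y$ with $b$ an $i$-dimensional atom of $\theta$. Admissibility can thus be tested on the globes of the spine of $\theta$, so $[Y,V]_\nu$ satisfies the Segal conditions. A Segal subpresheaf of an $\omega$-category is complete. Hence $[Y,V]_\nu$ is an $\omega$-category, and
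\[
\Map(X\otimes_\nu Y,V)\simeq\Map(X,[Y,V]_\nu).
\]
So $\otimes_\nu$ is cocontinuous in the first variable, and likewise in the second.

\emph{Associativity.} A functor $(X\otimes_\nu Y)\otimes_\nu Z\to V$ is the same as a functor $g\colon X\gray Y\to[Z,V]$ which factors through $[Z,V]_\nu$ and is admissible. Let $x,y,z$ denote cells of dimensions $i,j,k$.

The first condition holds if and only if $x\gray y\gray z$ is inverted whenever $(i+j,k)$ is bad. Necessity is clear. For sufficiency we may assume that $X$ and $Y$ are globes. By induction on dimension, every atom of $X\gray Y$ is then sent into $[Z,V]_\nu$, and hence so is every cell. By Lemma~\ref{l:pointwise}, the second condition holds if and only if $x\gray y\gray z$ is inverted whenever $(i,j)$ is bad. Together, the two conditions say that $x\gray y\gray z$ is inverted whenever
\[
\nu(i+j+k)>\nu(i)+\nu(j)+\nu(k).
\]
The same description applies to $X\otimes_\nu(Y\otimes_\nu Z)$. The two bracketings are therefore the same quotient of $X\gray Y\gray Z$.

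\emph{Coherence.} The Gray product preserves epimorphisms in each variable. So every bracketing of $X_1\otimes_\nu\dots\otimes_\nu X_k$ receives an epimorphism from $X_1\gray\dots\gray X_k$. By the previous step, this quotient does not depend on the bracketing or on the insertion of units. The multimorphisms which factor through it are therefore closed under composition. They form a suboperad of the non-symmetric $\infty$-operad of $(\Cat_\omega,\gray)$. Its spaces of multimorphisms are corepresented by the iterated products, compatibly with composition, so it is a monoidal $\infty$-category.

If $V$ is an $n$-category, then so are both internal homs into $V$, as they are subobjects of the Gray internal homs. Hence the structure descends to the localization $\Cat_n$ by \cite[Proposition~2.2.1.9]{HA}.

\emph{Dimensions.} The category $D_k\otimes_\nu[1]$ is a localization of $D_k\gray[1]$, which has a single atom of the top dimension $k+1$. It also has $D_k$ as a retract. If $(k,1)$ is bad, this atom is inverted and the dimension is $k$. Otherwise, consider the functor $D_k\gray[1]\to B^{k+1}\NN$ which sends the top atom to $1$ and all other atoms to identities. It is admissible, so the top atom remains non-invertible and the dimension is $k+1$.
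\end{proof}

\end{document}
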